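\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\trdeg}{{\rm tr.deg}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\setmin}{\smallsetminus}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Linear independence over subfields]{Linear independence over subfields of ample fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm proved that a separable rational function on a smooth pointed curve over an ample field $K$ takes $|K|$ many values outside any given proper subfield. We extend this to linear independence of values over subfields. On a smooth variety over $K$, fewer than $|K|$ such conditions, of bounded complexity and involving finitely many subfields, hold simultaneously at $|K|$ many points as soon as each of them holds at one point. No separability is assumed, and none of the remaining restrictions can be omitted. We also determine the field generated by the values of an arbitrary rational function, and we extend a theorem of Kwon on diophantine sets to imperfect fields and to infinite families.
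\end{abstract}

\maketitle

\section*{Introduction}

A field $K$ is {\em ample}, or {\em large}, if each smooth curve over $K$ has either no rational point or infinitely many. The notion is due to Pop \cite{Pop}. Henselian, real closed and pseudo algebraically closed fields are examples, and \cite{BF} is a survey.

Rational points over such fields are abundant in stronger senses. Pop showed that a smooth curve with a rational point has $|K|$ of them, see \cite[Proposition 3.3]{Harbater}. Fehm \cite[Theorem 1]{Fehm} proved that a separable map from such a curve to an affine curve takes $|K|$ values that are not rational over a given proper subfield. He went on to construct generic points over subfields in any dimension \cite{Fehm2}, and Walsberg \cite{Walsberg} proved versions of both results for open sets of the \'etale open topology of \cite{JTWY}. Anscombe \cite{Anscombe} dealt with inseparability: in characteristic $p$, an infinite diophantine subset of $K$ generates a field that contains $K^{p^k}$ for some $k$. Kwon \cite{Kwon} dealt with several subfields: if $K$ is perfect, such a set has $|K|$ elements outside any finite union of sets $aE+b$, with $E$ a proper subfield. In \cite[\S5]{Kwon} he raises the problems of removing the finiteness and the perfectness.

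We prove a general theorem of this kind. Let $V$ be a smooth variety of positive dimension over $K$ with $V(K)\neq\emptyset$. For a subfield $E\subseteq K$ and a tuple $\varphi=(\varphi_1,\dots,\varphi_n)$ in $K(V)$, let $U_E(\varphi)$ be the set of $P\in V(K)$ for which
$$
 \varphi_1(P),\dots,\varphi_n(P)\ \text{ are defined and linearly independent over } E.
$$
Thus $P\in U_E(1,\psi)$ says that $\psi(P)\notin E$. Longer tuples can express that $\psi(P)$ avoids a finite dimensional affine $E$-subspace, or that it has large degree over $E$.

Call $A\subseteq V(K)$ {\em thick} if, for every \'etale morphism $\pi:W\to V$ with $W(K)\neq\emptyset$, the set $A\cap\pi(W(K))$ cannot be covered by fewer than $|K|$ proper closed subsets of $V$. A thick set is dense in the \'etale open topology, and every nonconstant rational map takes $|K|$ values on it.

The {\em order} of $\varphi$ is the least $e$ such that, at some geometric point of $V$ where $\varphi$ is regular, no nonzero function in the span of the $\varphi_k$ over the algebraic closure of $K$ vanishes to order greater than $e$. It is always finite. Call $K|E$ {\em bounded} if the degrees $[E(a):E]$, $a\in K$, have a finite upper bound. Call it {\em exceptional} if it is algebraic of finite separable degree but not bounded, which can happen only in positive characteristic.

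\begin{Theorem}\label{main}
Let $K$ be ample and let $U_{E_i}(\varphi^{(i)})$, $i\in I$, be nonempty subsets of $V(K)$. Assume that
\begin{enumerate}
\item[(a)] $|I|<|K|$,
\item[(b)] only finitely many distinct subfields occur among the $E_i$,
\item[(c)] the tuples $\varphi^{(i)}$ have bounded length,
\item[(d)] those $\varphi^{(i)}$ for which $K|E_i$ is exceptional have bounded order.
\end{enumerate}
Then $\bigcap_{i\in I}U_{E_i}(\varphi^{(i)})$ is thick.
\end{Theorem}

For finite $I$ the four assumptions hold automatically. If any one of them is dropped, the intersection can be empty (Example~\ref{sharp}). Our second result decides nonemptiness in the main cases. Its first part covers every subfield in characteristic zero.

\begin{Theorem}\label{nonempty}
Let $K$ be ample of characteristic exponent $p$, and let $E\subseteq K$ be a subfield.
\begin{enumerate}
\item[(a)] Suppose that $K|E$ is finite separable or is not bounded. Then $U_E(\varphi_1,\dots,\varphi_n)\neq\emptyset$ if and only if $\varphi_1,\dots,\varphi_n$ are linearly independent over $E$ and $n\leq[K:E]$.
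\item[(b)] Let $\psi\in K(V)$ be nonconstant and let $q=q(\psi)$ be the largest power of $p$ with $\psi\in K\cdot K(V)^q$. Write $\psi=\sum_{k=1}^r c_k\psi_k^q$, where $c_k\in K$ and the $\psi_k\in K(V)$ are linearly independent over $K$. Then $U_E(1,\psi)=\emptyset$ if and only if $K^q(c_1,\dots,c_r)\subseteq E$.
\end{enumerate}
\end{Theorem}

If $d\psi\neq0$ then $q(\psi)=1$. So Fehm's theorem is obtained from a curve, one subfield and one pair $(1,\psi)$ with $d\psi\neq 0$.

Section~\ref{sec1} constructs points that are generic relative to several subfields at once. Ampleness enters through Koenigsmann's scaling trick, as it does in \cite{Fehm} and \cite{Kwon}. That trick gives no control over the scaling factor. Our main step shows that any factor spoils only boundedly many points on each line of a suitable large grid. Section~\ref{sec2} deduces the two theorems. Section~\ref{sec3} applies them to diophantine sets and to Kwon's two problems.

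\section*{Notation}

Varieties are geometrically integral, and $V$ is as in the introduction, with $d=\dim V$. An {\em \'etale image} in $V(K)$ is a set $\pi(W(K))$ with $\pi:W\to V$ \'etale of finite type. If $V$ is defined over $L\subseteq K$, then $P\in V(K)$ is {\em generic over $L$} if $\trdeg(L(P)|L)=d$.

The characteristic exponent of $K$ is $p$, and $q,q',q_0$ denote powers of $p$. We write $K^q$ for the field of $q$-th powers. Tuples are multiplied and raised to powers componentwise. The maximal ideal of $\mathcal{O}_{V,P}$ is $\mm_P$, and $\mm_P^{[q]}$ is the ideal generated by the $q$-th powers of its elements. The relative Frobenius $\Fr:V\to V^{(q)}$, $P\mapsto P^{(q)}$, raises affine coordinates to the $q$-th power.

The field $EK^q$ is the $E$-span of $K^q$. The extension $K|E$ is bounded exactly when $[EK^q:E]<\infty$ for some $q$, and then $q_E$ denotes the least such $q$. We call $K|E$ {\em wide} if it is neither bounded nor exceptional, that is, if it is transcendental or has infinite separable degree.

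We use that an ample field $K$ is existentially closed in $K((T))$, that $V(K)$ is Zariski dense in $V$, and that ample fields form an elementary class \cite[Propositions 2.1 and 2.3]{BF}.

\section{Generic points relative to subfields}\label{sec1}

The first lemma is the trick from \cite{Koenigsmann} that underlies \cite{Fehm}. For finite sets and $d=1$ see \cite[Proposition 3.1]{Kwon}.

\begin{Lemma}\label{scale}
Let $K$ be ample, $X\subseteq K^d$ an \'etale image containing $0$, and $B\subseteq K^d$ finite. Then $tB\subseteq X$ for some $t\in K^\times$.
\end{Lemma}

\begin{proof}
We may assume that $X=\pi(W(K))$ with $W$ affine. By Hensel's lemma, each point $Tb$ with $b\in B$ lifts to $W(K[[T]])$. Now use that $K$ is existentially closed in $K((T))$.
\end{proof}

Let $M\subseteq K$ be a subfield and $Y=(Y_1,\dots,Y_d)$. Call $y\in K^d$ a {\em simple zero over $M$} if some $g\in M[Y]$ vanishes at $y$ while one of its partial derivatives does not. In that case $y^p$ is also a simple zero over $M$, as one sees by raising the coefficients of $g$ to the $p$-th power.

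\begin{Lemma}\label{depth}
Let $g\in M[Y]$ vanish at $y\in K^d$.
\begin{enumerate}
\item[(a)] If no $y^{q'}$ with $q'<q$ is a simple zero over $M$, then $g$ lies in the ideal $(Y_1^q-y_1^q,\dots,Y_d^q-y_d^q)$ of $K[Y]$.
\item[(b)] If no $y^{q}$ is a simple zero over $M$, then $g=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $y$ is not a simple zero over $M$, then all iterated partial derivatives of $g$ vanish at $y$. This proves (b) in characteristic zero. In positive characteristic (b) follows from (a).

We prove (a) by induction on $q$, the case $q=1$ being clear. For $q>1$ write $g=\sum_\epsilon Y^\epsilon g_\epsilon(Y^p)$, with $\epsilon\in\{0,\dots,p-1\}^d$ and $g_\epsilon\in M[Y]$. If $\epsilon$ were componentwise maximal with $g_\epsilon(y^p)\neq0$, we would get $(\partial^\epsilon g)(y)=\epsilon!\,g_\epsilon(y^p)\neq0$. So every $g_\epsilon$ vanishes at $y^p$, and the induction hypothesis for $y^p$ and $q/p$ gives the claim.
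\end{proof}

For the next two lemmas, fix $n\geq 1$ and subfields $E,L\subseteq K$ that are linearly disjoint over $L_0=L\cap E$. Let $(b_l)$ be a finite tuple in $L$ that contains $1$. Let $a_{j\nu l}\in E$, for $1\leq j\leq N$, $1\leq\nu\leq d$ and all $l$, be algebraically independent over $L$. Define $c_1,\dots,c_N\in(K^\times)^d$ by
\begin{equation}\label{eqc}
 c_{j\nu}=\sum_l a_{j\nu l}\,b_l .
\end{equation}
Finally, let $t\in(K^\times)^d$ be arbitrary.

Call $y\in K^d$ {\em $q$-special} for $E$ if $y^q$ is a simple zero over $L(\alpha)$ for some $\alpha\in E^n$.

\begin{Lemma}\label{special}
If the $b_l^q$ span an $E$-vector space of dimension greater than $(d+1)n$, then $tc_j$ is $q$-special for at most $d$ indices $j$.
\end{Lemma}

\begin{proof}
Suppose that $tc_j$ is $q$-special for $j=1,\dots,d+1$, and from now on let $j$ run over these indices only. Put $\tau=t^q$, $\gamma_j=c_j^q$ and $u_{j\nu l}=a_{j\nu l}^q$, and let $\Lambda$ be the set of triples $(j,\nu,l)$. There are a tuple $\alpha$ of $(d+1)n$ elements of $E$ and polynomials $g_j\in L(\alpha)[Y]$ such that $g_j$ vanishes at $\gamma_j\tau$ but its gradient does not. Let $F_0=L_0(\alpha,u)\subseteq E$ and $F=LF_0$.

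The $d+1$ polynomials $G_j(Y)=g_j(\gamma_jY)$ lie in the prime ideal $\pp\subseteq F[Y]$ of polynomials vanishing at $\tau$. The local ring $F[Y]_\pp$ is regular of dimension at most $d$, so they are linearly dependent in its cotangent space. Clearing denominators gives $H_j\in F[Y]$, not all in $\pp$, with
$$
 \sum_jH_jG_j\in\pp^2 .
$$

Let $\delta$ be a derivation of $F_0$ over $L_0(\alpha)$. By linear disjointness it extends to a derivation of $F$ over $L(\alpha)$, and we let it act on $F[Y]$ through the coefficients. Then $\delta(\pp^2)\subseteq\pp$. Applying $\delta$ and evaluating at $\tau$, we get $\sum_jH_j(\tau)(\delta G_j)(\tau)=0$. Since $\gamma_{j\nu}=\sum_l u_{j\nu l}b_l^q$, this reads
$$
 \sum_{j,\nu,l}\mu_{j\nu}\,b_l^q\,\delta u_{j\nu l}=0,
 \qquad
 \mu_{j\nu}=H_j(\tau)\,\tau_\nu\,\frac{\partial g_j}{\partial Y_\nu}(\gamma_j\tau).
$$
The $\mu_{j\nu}$ do not depend on $\delta$ and are not all zero.

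The derivations $\delta$ form an $F_0$-space of dimension at least
$$
 \trdeg(F_0|L_0(\alpha))\geq|\Lambda|-(d+1)n,
$$
and $\delta$ is determined by $\delta u\in F_0^\Lambda$. So the vector $(\mu_{j\nu}b_l^q)\in K^\Lambda$ is orthogonal to a subspace of $F_0^\Lambda$ of codimension at most $(d+1)n$. It is therefore a $K$-linear combination of at most $(d+1)n$ vectors from $F_0^\Lambda$, and its entries span an $E$-space of dimension at most $(d+1)n$. Fixing $(j,\nu)$ with $\mu_{j\nu}\neq0$, we contradict the assumption on the $b_l^q$.
\end{proof}

We now turn to the opposite situation:
\begin{equation}\label{eqbasis}
 EK^q\text{ has a finite $E$-basis }e_1,\dots,e_s\text{ contained in }L^q.
\end{equation}
By linear disjointness, $L\cap EK^q=\bigoplus_iL_0e_i$. For a tuple $z$ in $EK^q$, let $[z]$ be the tuple of all coordinates of its entries in this basis. Call $y\in K^d$ {\em $q$-generic} for $E$ if the $sd$ entries of $[y^q]$ are algebraically independent over $L_0$.

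\begin{Lemma}\label{generic}
If the $b_l^q$ span $EK^q$ over $E$, then \eqref{eqbasis} holds, and $tc_j$ is $q$-generic for all but at most $sd$ indices $j$.
\end{Lemma}

\begin{proof}
Choose the $e_i$ among the $b_l^q$. The vectors $[b_l^q]$ have entries in $L_0$ and span $L_0^s$. Hence the $Nsd$ entries of $[c_1^q],\dots,[c_N^q]$ are linearly independent $L_0$-linear forms in the $a_{j\nu l}^q$, so they are algebraically independent over $L_0$. The field $M=L_0([t^q])$ has transcendence degree at most $sd$ over $L_0$. Therefore $[c_j^q]$ is algebraically dependent over $M$ for at most $sd$ indices $j$. The products $e_ie_{i'}$ have coordinates in $L_0$, so $[t^qc_j^q]$ is obtained from $[c_j^q]$ by an invertible matrix over $M$. The claim follows.
\end{proof}

\begin{Proposition}\label{point}
Let $K$ be uncountable and ample, $X\subseteq V(K)$ a nonempty \'etale image, $\mathcal{E}$ a finite set of subfields of $K$, and $S\subseteq K$ with $|S|<|K|$. Let $n\geq1$, and let $q_0\geq q_E$ for all $E\in\mathcal{E}$ with $K|E$ bounded.

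Then there are a subfield $L\supseteq S$ of $K$ over which $V$ is defined, a point $P\in X$ generic over $L$, and an \'etale map $x$ from a neighbourhood of $P$ to $\mathbb{A}^d$, defined over $L$, such that the following holds for each $E\in\mathcal{E}$.
\begin{enumerate}
\item[(i)] $L$ and $E$ are linearly disjoint over $L\cap E$.
\item[(ii)] Let $h=\sum_{k=1}^n\alpha_k\varphi_k$, with $\alpha_k\in E$ and $\varphi_k\in L(V)$, vanish at $P$. Then $h=0$ if $K|E$ is wide, $h\in\mm_P^{[q_0]}$ if $K|E$ is exceptional, and $h\in\mm_P^{[q_E]}$ if $K|E$ is bounded.
\item[(iii)] If $K|E$ is bounded and $q_E\leq q\leq q_0$, then \eqref{eqbasis} holds and $x(P)$ is $q$-generic for $E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $K\in\mathcal{E}$. Choose $Q\in X$, an open neighbourhood $V_0$ of $Q$ and an \'etale map $x:V_0\to\mathbb{A}^d$ with $x(Q)=0$. Then $X'=x(X\cap V_0(K))$ is an \'etale image containing $0$.

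Let $E_1,\dots,E_m$ be the members of $\mathcal{E}$ of cardinality $|K|$. If $K|E_r$ is wide, let $\mathcal{Q}_r$ be the set of all powers of $p$. Otherwise let it be the set of $q\leq q_0$ with $[E_rK^q:E_r]=\infty$. Choose a finite tuple $b^{(r)}$ in $K$, containing $1$, whose $q$-th powers span
\begin{itemize}
\item an $E_r$-space of dimension greater than $(d+1)n$, for all $q\in\mathcal{Q}_r$,
\item the $E_r$-space $E_rK^q$, for all $q\leq q_0$ outside $\mathcal{Q}_r$.
\end{itemize}
In the wide case, take enough powers of one element that is transcendental, or separable of large degree, over $E_r$. In the other cases only finitely many $q$ are involved, so the choice is possible.

By the L\"owenheim--Skolem theorem, $K$ with a predicate for each $E\in\mathcal{E}$ has an elementary substructure $L$ with $|L|<|K|$ that contains $S$, the tuples $b^{(r)}$, a field of definition of $V$, $V_0$ and $x$, and every $E\in\mathcal{E}$ with $|E|<|K|$. Elements of $L$ that are linearly dependent over $E$ are then dependent over $L\cap E$, which is (i).

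Let $N$ be a large integer. Since $K$ is uncountable and $|L|<|E_r|$, the field $E_r$ contains infinitely many elements algebraically independent over $L$. So we can define $c_1^{(r)},\dots,c_N^{(r)}$ by \eqref{eqc}, using $E_r$ and $b^{(r)}$. Lemma~\ref{scale} gives $t_0\in K^\times$ such that
$$
 y_{\mathbf j}=t_0\,c^{(1)}_{j_1}\cdots c^{(m)}_{j_m}\in X'
 \quad\text{for all }\mathbf j\in\{1,\dots,N\}^m .
$$
Call $\mathbf j$ {\em $r$-bad} if, for the field $E_r$, the point $y_{\mathbf j}$ is $q$-special for some $q\in\mathcal{Q}_r$ or fails to be $q$-generic for some $q\leq q_0$ outside $\mathcal{Q}_r$.

Fix all entries of $\mathbf j$ except $j_r$. Then $y_{\mathbf j}=tc^{(r)}_{j_r}$ with a fixed $t\in(K^\times)^d$. A $q$-special point is also $pq$-special, so finitely many points that are special for various $q\in\mathcal{Q}_r$ are special for a common one. By Lemmas~\ref{special} and~\ref{generic}, the number of $j_r$ that make $\mathbf j$ $r$-bad is therefore at most a constant $D$, which depends only on $d$ and the finite degrees $[E_rK^q:E_r]$ with $q\leq q_0$. In total, at most $mDN^{m-1}$ tuples $\mathbf j$ are bad for some $r$. Take $N>mD$, a tuple $\mathbf j$ that is bad for no $r$, and $P\in X\cap V_0(K)$ with $x(P)=y_{\mathbf j}$.

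If $|E|<|K|$, then $K|E$ is wide. So (iii) holds by the choice of $\mathbf j$. For $E=K$ and $q=1$ it says that $P$ is generic over $L$. This proves (ii) when $|E|<|K|$, since then $E\subseteq L$.

It remains to prove (ii) for $E=E_r$. Put $M=L(\alpha)$. The function $h$ lies in the maximal ideal of the local ring of $V_M$ at the image of $P$. As $x$ is \'etale, this ideal is generated by the functions $g(x)$, where $g\in M[Y]$ vanishes at $x(P)$. No $x(P)^q$ with $q\in\mathcal{Q}_r$ is a simple zero over $M$. Hence Lemma~\ref{depth} gives (ii) in each of the three cases.
\end{proof}

\section{Values of rational functions over ample fields}\label{sec2}

For bounded extensions we need to pass from the point just constructed to all rational points.

\begin{Lemma}\label{weil}
Let $E,L\subseteq K$ be linearly disjoint over $L_0=L\cap E$ and assume \eqref{eqbasis}. Suppose that $V$ is affine and defined over $L$, with an \'etale $L$-morphism $z:V\to\mathbb{A}^d$, and let $\varphi\in L[V]^n$. Let $P\in V(K)$, and suppose that $x(P)$ is $q$-generic for some $x\in L(V)^d$ regular at $P$. If $\sum_k\alpha_k\varphi_k\in\mm_P^{[q]}$ for some nonzero $\alpha\in E^n$, then $U_E(\varphi)=\emptyset$.
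\end{Lemma}

\begin{proof}
Put $E'=EK^q$ and $L'=L\cap E'=\bigoplus_iL_0e_i$. Then $L^q\subseteq L'$ and $E'=E\otimes_{L_0}L'$, and $L$ and $E'$ are linearly disjoint over $L'$. View $V^{(q)}$ as a variety over $L'$, and let $R$ be its Weil restriction to $L_0$. Weil restriction along a finite field extension preserves \'etale morphisms of affine schemes, and takes smooth geometrically connected affine schemes to such schemes \cite[Propositions A.5.2 and A.5.9]{CGP}. So $R$ is integral of dimension $sd$.

Each $Q\in V(K)$ gives a point $[Q^{(q)}]\in R(E)$. Let $M=L_0([P^{(q)}])$. The field $ML'=\bigoplus_iMe_i$ contains $L(P)^q$, so $M$ contains the entries of $[x(P)^q]$. Hence $\trdeg(M|L_0)\geq sd$, and $[P^{(q)}]$ is generic in $R$ over $L_0$.

Since $z$ is \'etale, the monomials $z^\epsilon$ with $\epsilon\in\{0,\dots,q-1\}^d$ generate $L[V]$ as a module over $L[L[V]^q]$. They also form a $K$-basis of $\mathcal{O}_{V,Q}/\mm_Q^{[q]}$ for each $Q\in V(K)$. Letting $w$ run over a basis of $L|L'$, we can write finite sums
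$$
 \varphi_k=\sum_{w,\epsilon}w\,z^\epsilon f_{kw\epsilon},\qquad f_{kw\epsilon}\in L'[L[V]^q].
$$
Every $f\in L'[L[V]^q]$ satisfies $f(Q)\in E'$ and $f-f(Q)\in\mm_Q^{[q]}$. The elements $w$ are linearly independent over $E'$. So for $\beta\in E^n$,
$$
 \sum_k\beta_k\varphi_k\in\mm_Q^{[q]}
 \iff
 \sum_k\beta_k\,[f_{kw\epsilon}(Q)]=0\ \text{ for all }w,\epsilon .
$$
The coefficients of this linear system are the values at $[Q^{(q)}]$ of fixed regular functions on $R$. It has a nonzero solution for $Q=P$, so its matrix has rank less than $n$ at the generic point of $R$, and hence on all of $R$. Thus for every $Q\in V(K)$ there is a nonzero $\beta\in E^n$ with $\sum_k\beta_k\varphi_k(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a nonempty \'etale image and $\mathcal{Z}$ a family of fewer than $|K|$ proper closed subsets of $V$. We need a point of $X$ that lies in every $U_{E_i}(\varphi^{(i)})$ and in no member of $\mathcal{Z}$.

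If $K$ is countable, then $I$ and $\mathcal{Z}$ are finite. The existence of such a point is then a first order statement about $K$ with predicates for the $E_i$, and so is the nonemptiness of the given sets. We pass to an uncountable ultrapower, where (a)--(d) hold because $I$ is finite. So assume that $K$ is uncountable.

For each $i$ choose $Q_i\in U_{E_i}(\varphi^{(i)})$, an affine neighbourhood $V_i$ of $Q_i$ on which $\varphi^{(i)}$ is regular, and an \'etale map $V_i\to\mathbb{A}^d$. These data, the $\varphi^{(i)}$ and the members of $\mathcal{Z}$ are all defined over a subfield $S$ with $|S|<|K|$. Apply Proposition~\ref{point} to the fields $E_i$, with $n$ a bound for the lengths in (c) and with $q_0$ also exceeding the orders in (d). Being generic over $L$, the point $P$ lies in every $V_i$ and in no member of $\mathcal{Z}$.

Suppose that $h=\sum_k\alpha_k\varphi_k^{(i)}$ vanishes at $P$, where the $\alpha_k\in E_i$ are not all zero. Then $h\neq0$, because $h(Q_i)\neq0$. By (ii), $K|E_i$ is not wide.

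Suppose that $K|E_i$ is exceptional, and let $e<q_0$ be the order of $\varphi^{(i)}$. Take a basis of the $L$-span of the $\varphi_k^{(i)}$. The points at which its members have linearly independent $e$-jets form an open set defined over $L$. This set is nonempty by the definition of $e$, so it contains $P$. Hence $h\notin\mm_P^{e+1}$, contrary to (ii).

So $K|E_i$ is bounded. By (ii) and (iii), Lemma~\ref{weil} applies to $V_i$ with $q=q_{E_i}$, and it contradicts the choice of $Q_i$. Therefore $P\in U_{E_i}(\varphi^{(i)})$ for all $i$.
\end{proof}

Let $\psi\in K(V)$ be nonconstant and $q=q(\psi)$. Then $\psi=\psi'\circ\Fr$ with $\psi'\in K(V^{(q)})$, and $d\psi'\neq0$ by the maximality of $q$. Let $x$ be \'etale coordinates at a point $P$ such that $\psi'$ is regular and $d\psi'$ is nonzero at $P^{(q)}$. Let $\lambda_1,\dots,\lambda_d$ be the partial derivatives of $\psi'$ at $P^{(q)}$ in the corresponding coordinates of $V^{(q)}$. They are not all zero, and
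\begin{equation}\label{eqorder}
 \psi-\psi(P)\equiv\sum_\nu\lambda_\nu\,(x_\nu-x_\nu(P))^q \pmod{\mm_P^{2q}} .
\end{equation}
In particular, the pair $(1,\psi)$ has order at most $q$.

\begin{proof}[Proof of Theorem \ref{nonempty}]
(a) The conditions are clearly necessary. To prove that they suffice, we may pass to an ultrapower and assume that $K$ is uncountable. Take $L$, $P$ and $x$ from Proposition~\ref{point}, with $\varphi$ defined over $L$. In the exceptional case let $q_0$ exceed the order of $\varphi$. Suppose that $h=\sum_k\alpha_k\varphi_k$ vanishes at $P$, where $\alpha\in E^n$ has an entry equal to $1$. By assumption $h\neq0$. As in the previous proof, $K|E$ must be bounded, so it is separable of finite degree $s\geq n$.

By (iii), $y=x(P)$ is $1$-generic, and $L=\bigoplus_iL_0e_i$ is algebraic over $L_0=L\cap E$. Since $h(P)=0$, the tuple $y$ is algebraically dependent over $L(\alpha)$, hence over $L_0(\alpha)$. The same holds for $\sigma y$, for each of the $s$ embeddings $\sigma$ of $K$ over $E$ into an algebraic closure. So $\alpha$ and the $\sigma y$ generate an extension of $L_0$ of transcendence degree at most
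$$
 (n-1)+s(d-1)<sd .
$$
The matrix $(\sigma e_i)$ is invertible and its entries are algebraic over $L_0$, so $[y]$ is algebraic over this extension. This contradicts $1$-genericity. Hence $P\in U_E(\varphi)$.

(b) If $K^q(c_1,\dots,c_r)\subseteq E$, then $\psi(P)\in E$ wherever all $\psi_k$ are regular. So $U_E(1,\psi)$ is not thick, and it is empty by Theorem~\ref{main}.

Conversely, let $U_E(1,\psi)=\emptyset$. It suffices to show that $K^q\subseteq E$. Indeed, $V(K)$ is Zariski dense, so there are $P_1,\dots,P_r\in V(K)$ with $\det(\psi_k(P_j))\neq0$. The system $\sum_kc_k\psi_k(P_j)^q=\psi(P_j)$ then shows that all $c_k$ lie in $E$.

To show that $K^q\subseteq E$ we may again assume that $K$ is uncountable. Apply Proposition~\ref{point} with $n=2$ and $q_0\geq pq$, and with $\psi'$ defined over $L$. Let $\alpha=\psi(P)\in E$. By \eqref{eqorder}, $\psi-\alpha$ vanishes at $P$ to order exactly $q$. So (ii) forces $K|E$ to be bounded, with $q_E\leq q$. By (iii),
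$$
 x_\nu(P)^q=\sum_{i=1}^s\zeta_{\nu i}\,e_i
$$
with $\zeta_{\nu i}\in E$ algebraically independent over $L_0=L\cap E$.

Let $F_0=L_0(\zeta,\alpha)\subseteq E$. A derivation $\delta$ of $F_0$ over $L_0$ extends to a derivation of $LF_0$ over $L$. It extends further to $LF_0(P^{(q)})$, which is finite separable over $LF_0$ because $x$ is \'etale. The chain rule for $\alpha=\psi'(P^{(q)})$ gives
$$
 \delta\alpha=\sum_{\nu,i}\lambda_\nu e_i\,\delta\zeta_{\nu i}.
$$
So the $F_0$-linear map $\delta\mapsto\delta\zeta\in F_0^{sd}$ is injective. Its domain has dimension at least $\trdeg(F_0|L_0)\geq sd$, so it is bijective. Taking for $\delta\zeta$ the unit vectors, we find that $\lambda_\nu e_i\in E$ for all $\nu$ and $i$. Some $\lambda_\nu$ is nonzero and the $e_i$ are linearly independent over $E$. Hence $s=1$, that is, $K^q\subseteq E$.
\end{proof}

We record two special cases.

\begin{Corollary}\label{values}
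Let $K$ be ample, $E_1,\dots,E_m$ proper subfields of $K$, and $\Psi\subseteq K(V)$ a set of fewer than $|K|$ nonconstant functions.
\begin{enumerate}
\item[(a)] If $d\psi\neq0$ for all $\psi\in\Psi$, then the points $P$ with $\psi(P)\notin E_1\cup\dots\cup E_m$ for all $\psi\in\Psi$ form a thick set.
\item[(b)] If every $K|E_r$ is finite separable, then the points $P$ with $K=E_r(\psi(P))$ for all $r$ and all $\psi\in\Psi$ form a thick set.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply the two theorems to the pairs $(1,\psi)$, which have order $1$ in case (a), and to the tuples $(1,\psi,\dots,\psi^{[K:E_r]-1})$ in case (b).
\end{proof}

For varieties defined over an ample subfield, compare (b) with \cite[Proposition 8.3]{LL}. Here the $E_r$ need not be ample, see \cite{Srinivasan}.

\begin{Example}\label{sharp}
For each of the assumptions (a)--(d) of Theorem~\ref{main} there is a family of nonempty sets that satisfies the other three and has empty intersection.
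\end{Example}

\begin{proof}
Let $V=\mathbb{A}^1$, with coordinate $x$. For (a), take the sets $U_K(x-a)$ with $a\in K$. For (b), use a transcendence basis to write $\mathbb{C}$ as the union of proper subfields $E_1\subseteq E_2\subseteq\cdots$, and take the sets $U_{E_i}(1,x)$. For (c), let $K$ be the algebraic closure of $E=\mathbb{C}((T))$. It has a countable $E$-basis $e_1,e_2,\dots$, and we take the sets $U_E(e_1,\dots,e_i,x)$. For (d), let $K$ be the perfect closure of $E=\mathbb{F}_p((T))$, and take the sets $U_E(1,x^{p^i})$.
\end{proof}

\section{Diophantine subsets of ample fields}\label{sec3}

A subset of $K$ is {\em diophantine} if it is defined by an existential formula in the language of rings, with parameters from $K$. Part (a) of the next result refines Anscombe's theorem \cite[Theorem 1]{Anscombe}. Parts (b) and (c) each contain Kwon's theorem \cite[Theorem 1.1]{Kwon}.

\begin{Corollary}\label{dioph}
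Let $K$ be ample and let $X\subseteq K$ be infinite and diophantine. There is a power $q$ of $p$ such that the following holds for all subfields $E_1,\dots,E_m$ of $K$.
\begin{enumerate}
\item[(a)] The subfield generated by $X$ is a finite extension of $K^q$.
\item[(b)] If no $E_r$ contains $K^q$, then $X$ has $|K|$ elements outside any union of fewer than $|K|$ sets $aE_r+b$ with $a,b\in K$.
\item[(c)] If $K$ is perfect, then $X$ has $|K|$ elements outside any union of fewer than $|K|$ proper affine subspaces of $K$ over the fields $E_r$, of bounded finite dimension.
\end{enumerate}
\end{Corollary}

\begin{proof}
Write $X$ as the image of $Z(K)$ under a regular function, with $Z$ an affine $K$-scheme of finite type. Replace $Z$ by the reduced closure of $Z(K)$. Then each irreducible component has dense rational points, so it is geometrically integral and has a dense smooth open subset. Remove these subsets and repeat. By Noetherian induction, $X$ is the union of a finite set and finitely many sets $\psi(V(K))$, with $V$ as in the introduction and $\psi$ regular and nonconstant. Since $X$ is infinite, at least one such pair $(V,\psi)$ occurs. Fix one for which $q=q(\psi)$ is least.

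Theorem~\ref{nonempty}(b) describes the field generated by each of these sets, and (a) follows. In (b) we may assume that $a\neq0$. The pairs $(1,(\psi-b)/a)$ have order at most $q$, and they define nonempty sets by Theorem~\ref{nonempty}(b). By Theorem~\ref{main}, $\psi$ takes $|K|$ values on the intersection.

If $K$ is perfect, then $\Fr:V(K)\to V^{(q)}(K)$ is bijective, so we may replace $\psi$ by $\psi'$ and assume that $d\psi\neq0$. Then $\psi$ is the first coordinate of an \'etale map from a dense open subset of $V$ to $\mathbb{A}^d$. Thus $X$ contains the first projection of a nonempty \'etale image in $K^d$. To an affine subspace $b+E_ra_1+\dots+E_ra_k$ of dimension $k$ attach the tuple $(a_1,\dots,a_k,Y_1-b)$ on $\mathbb{A}^d$. It has order at most $1$, and it defines a nonempty set because the subspace is proper. Theorem~\ref{main} gives (c).
\end{proof}

So perfectness can be removed from Kwon's theorem, and the number of translates may be any cardinal below $|K|$. It remains to consider infinitely many distinct subfields. By Example~\ref{sharp} one has to assume that they do not cover $K$. For the classical ample fields there is then an exact threshold.

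\begin{Proposition}\label{threshold}
Let $K$ be an uncountable field with a nondiscrete Hausdorff field topology, let $X\subseteq K$ have nonempty interior, and let $\kappa$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item[(1)] $\kappa^+<|K|$.
\item[(2)] $|X\setmin\bigcup_{i<\kappa}(a_iE_i+b_i)|=|K|$ for all $a_i,b_i\in K$ and all subfields $E_i$ with $\bigcup_{i<\kappa}E_i\neq K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume (1), and suppose that the set $Z$ in (2) has fewer than $|K|$ elements. Choose $c\in K\setmin\bigcup_iE_i$ and an interior point $z$ of $X$, and put
$$
 f(u,v)=z+uv+u^2+u^3+cu^4 .
$$
There is a neighbourhood $B$ of $0$ with $f(B\times B)\subseteq X$. Every element of $K$ is a quotient of two elements of $B$, so $|B|=|K|$. Fix $A\subseteq B\setmin\{0\}$ with $|A|=\kappa^+$.

We now use the usual pigeonhole argument for monochromatic rectangles. For $u\in A$ the map $v\mapsto f(u,v)$ is injective, so there are $|K|$ elements $v\in B$ with $f(A,v)\cap Z=\emptyset$. For each of them there are an index $i$ and distinct $u_1,\dots,u_5\in A$ with all $f(u_j,v)\in a_iE_i+b_i$. There are only $\kappa^+$ such choices, so two elements $v\neq v'$ share one. Subtracting gives $u_j(v-v')\in a_iE_i$, whence $a_i\neq0$ and $u_j/u_1\in E_i$. The polynomial $(f(u_1T,v)-b_i)/a_i$ has degree at most $4$ and maps five elements of $E_i$ into $E_i$. So its coefficients $u_1^2/a_i$, $u_1^3/a_i$ and $cu_1^4/a_i$ lie in $E_i$. This gives $c\in E_i$, a contradiction.

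If $|K|\leq\kappa$, the cosets of the prime field violate (2). If $|K|=\kappa^+$, we use the decomposition of Erd\H{o}s and Kakutani \cite{EK}. Write $K$ as the union of a continuous chain $(M_\beta)_{\beta<\kappa^+}$ of relatively algebraically closed subfields of cardinality $\kappa$, where $M_0$ is not the prime field. Split $K\setmin M_0$ into $\kappa$ sets, each of which meets every $M_{\beta+1}\setmin M_\beta$ at most once. Each of these sets is algebraically independent over $M_0$, so the field $E_i$ it generates meets $M_0$ only in the prime field. Thus $K\setmin\bigcup_iE_i$ is a nonempty subset of $M_0$, and (2) fails.
\end{proof}

Over a perfect Henselian or a real closed field, every infinite diophantine set has nonempty interior, by the proof of Corollary~\ref{dioph}(c) and the implicit function theorem. In particular, for $\mathbb{R}$ and the $p$-adic fields, statement (2) for countable families is equivalent to the failure of the continuum hypothesis. For general ample fields, no assumption on $|K|$ makes it true:

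\begin{Example}
For every uncountable cardinal $\lambda$ there are an ample field $K\supseteq\mathbb{Q}(\sqrt2)$ with $|K|=\lambda$, an infinite diophantine set $X\subseteq K$, and subfields $E_1,E_2,\dots$ not containing $\sqrt2$, such that $X\setmin\bigcup_iE_i$ is countable.
\end{Example}

\begin{proof}
We combine a tower of function fields with the theorem of de Franchis, as is done in \cite{Srinivasan}. Let $M_0$ be the field of algebraic numbers. Build a continuous chain $(M_\beta)$ consisting of $\omega$ consecutive blocks of length $\lambda$, in which $M_{\beta+1}$ is the function field of a curve over $M_\beta$. In each block, use every curve that is defined over the first field of that block. The union $K$ has cardinality $\lambda$. It is ample, since every curve over $K$ gains a new point in all but finitely many blocks. Each $M_\beta$ is algebraically closed in $K$.

Let $X$ be the set of $a\in K$ for which $a^5+1$ is a square. By de Franchis' theorem, a curve in characteristic zero has only finitely many nonconstant rational maps to a given curve of genus $2$. So each set $X\cap(M_{\beta+1}\setmin M_\beta)$ is finite. Enumerate each of them, and let $E_i$ be generated by their $i$-th elements, where these exist. Then $E_i$ is purely transcendental over $\mathbb{Q}$, and $X\setmin\bigcup_iE_i\subseteq M_0$.
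\end{proof}

\begin{thebibliography}{JTWY24}

\bibitem[Ans19]{Anscombe}
S.~Anscombe. Existentially generated subfields of large fields. {\em J. Algebra} 517:78--94, 2019.

\bibitem[BF13]{BF}
L.~Bary-Soroker and A.~Fehm. Open problems in the theory of ample fields. In {\em Geometric and differential Galois theories}, S\'emin. Congr. 27, pages 1--11. Soc. Math. France, 2013.

\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber and G.~Prasad. {\em Pseudo-reductive groups}. Second edition, Cambridge University Press, 2015.

\bibitem[EK43]{EK}
P.~Erd\H{o}s and S.~Kakutani. On non-denumerable graphs. {\em Bull. Amer. Math. Soc.} 49:457--461, 1943.

\bibitem[Feh10]{Fehm}
A.~Fehm. Subfields of ample fields. Rational maps and definability. {\em J. Algebra} 323:1738--1744, 2010. arXiv:0811.2895.

\bibitem[Feh11]{Fehm2}
A.~Fehm. Embeddings of function fields into ample fields. {\em Manuscripta Math.} 134:533--544, 2011.

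\bibitem[Har09]{Harbater}
D.~Harbater. On function fields with free absolute Galois groups. {\em J. Reine Angew. Math.} 632:85--103, 2009.

\bibitem[JTWY24]{JTWY}
W.~Johnson, C.-M.~Tran, E.~Walsberg and J.~Ye. The \'etale-open topology and the stable fields conjecture. {\em J. Eur. Math. Soc.} 26, 2024. arXiv:2009.02319.

\bibitem[Koe02]{Koenigsmann}
J.~Koenigsmann. Defining transcendentals in function fields. {\em J. Symbolic Logic} 67:947--956, 2002.

\bibitem[Kwo24]{Kwon}
A.~Kwon. A note on Diophantine subsets of large fields. arXiv:2411.03212, 2024.

\bibitem[LL17]{LL}
Q.~Liu and D.~Lorenzini. New points on curves. arXiv:1711.03353, 2017.

\bibitem[Pop96]{Pop}
F.~Pop. Embedding problems over large fields. {\em Ann. of Math.} 144:1--34, 1996.

\bibitem[Sri18]{Srinivasan}
P.~Srinivasan. A virtually ample field that is not ample. arXiv:1810.05184, 2018.

\bibitem[Wal21]{Walsberg}
E.~Walsberg. Topological proofs of results on large fields. arXiv:2103.06868, 2021.

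\end{thebibliography}

\end{document}
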